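\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem*{main*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\lref}[1]{Lemma~\ref{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ml}{\langle}
\newcommand{\mr}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spam}{span}

\begin{document}

\title[An obstruction to nonnegative curvature]{An obstruction to nonnegative curvature on the cohomogeneity one manifolds $E_{p,q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that the $7$-manifolds $E_{p,q}$ with $|p\pm q|>1$ carry no smooth invariant metric of nonnegative sectional curvature. The original argument of Verdiani and Ziller is reduced to a few lines. We point out that its last step requires the metric to be analytic, and supply what is needed for smooth metrics.
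\end{abstract}

\maketitle

A compact Lie group acts with cohomogeneity one if the orbit space is one dimensional. Grove and Ziller \cite{GZ1} constructed invariant metrics of nonnegative curvature whenever the singular orbits have codimension two. In higher codimension such metrics need not exist \cite{GVWZ}. Among compact simply connected manifolds of dimension at most $7$, Hoelscher's classification \cite{Ho} left two families undecided. One of them, $E_{p,q}$, has $G=S^3\times S^3$ and isotropy groups
$$
H=\{(1,\pm1)\},\qquad K_-=\{(e^{ip\theta},e^{iq\theta})\},\qquad K_+=\Delta S^3\cdot H,
$$
with $p$ even and $\gcd(p,q)=1$. If $|p+q|=1$ or $|p-q|=1$, this is a positively curved Eschenburg space, see \cite{Zi}. We prove the main theorem of Verdiani and Ziller \cite{VZ2}:

\begin{main*}
If $|p+q|>1$ and $|p-q|>1$, then no smooth $G$-invariant metric on $E_{p,q}$ has nonnegative sectional curvature.
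\end{main*}

The argument in \cite{VZ2} combines detailed smoothness conditions with a criterion from \cite{VZ1} for a Jacobi field to be parallel. We replace it by the short \lref{flat}, which needs neither and settles the case of analytic metrics. For smooth metrics, both arguments show only that a certain function vanishes to infinite order at $G/K_-$. In \cite{VZ2} it is concluded that the function vanishes identically. This does not follow, and an example at the end of the paper shows that the curvatures used there cannot give an obstruction. The rest of Section 2 closes the gap. As a result, our complete proof is longer than the text of \cite{VZ2}, but we know of no other proof for smooth metrics. It quotes only Cheeger deformations and the standard curvature formulas.

\smallskip

Here is the plan. Along a normal geodesic we study the inverse of the metric, from which we subtract a constant to obtain a family $\Psi_t$ of quadratic forms on $\fg$. It is convex in $t$, as observed in \cite{VZ1}. Large Cheeger deformations give a second inequality, polynomial in $\Psi$ and its derivatives. It is the necessary form of the criterion which Ge, Qian and Tuschmann \cite[Section 3]{GQT} use to construct positive curvature; for left invariant metrics see \cite{HT}. The two inequalities force $\Psi$ to vanish on a fixed plane, and reduce it to a form in which it cannot move away from zero in certain directions. Yet it must blow up at $G/K_+$. This last step is close to an argument of Schwachh\"ofer and Tapp \cite[Section 3]{ST}.

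\section{Preliminaries}

We identify $\fg$ with $\R^3\oplus\R^3$, with the cross product as bracket and the standard inner product. Symmetric endomorphisms are also regarded as bilinear forms, $B(\xi,\eta)=\ml B\xi,\eta\mr$.

Given an invariant metric $g$, let $c\colon[0,L]\to E_{p,q}$ be a unit speed minimal geodesic from $G/K_-$ to $G/K_+$. After a translation, the stabilizer of $c(L)$ is $K_+$. The stabilizer of $c(0)$ is then some conjugate of $K_-$, which we again call $K_-$. Thus
$$
\fk_+^\perp=\fa:=\{(v,-v)\mid v\in\R^3\},\qquad \fk_-=\R Z,\quad Z=(z_1,z_2),\quad |z_1|=|p|,\ |z_2|=|q|.
$$
We cannot assume that $z_1$ and $z_2$ are parallel. Define $P_t$ by $P_t(X,Y)=g(X^*,Y^*)_{c(t)}$, where $X^*$ is the action field of $X\in\fg$, and put $B_t=P_t^{-1}$ at regular points.

\begin{lem}\label{ends}
Let $t_0\in\{0,L\}$, let $K$ be the stabilizer of $c(t_0)$, and let $\pi$ be the orthogonal projection onto $\fk$.
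\begin{itemize}
\item[(a)] For some $\kappa>0$, $B_t-\kappa(t-t_0)^{-2}\pi$ is smooth at $t_0$.
\item[(b)] The resulting map $B_{t_0}\colon\fk^\perp\to\fg$ is $K$-equivariant.
\item[(c)] For $\xi,\eta\in\fk^\perp$ we have $B'_{t_0}(\xi,\eta)=2g\big(\mathrm{II}((B_{t_0}\xi)^*,(B_{t_0}\eta)^*),\dot c\big)$, where $\mathrm{II}$ is the second fundamental form of $G/K$.
\end{itemize}
\end{lem}

\begin{proof}
Let $V$ be the slice, and $\rho(X)\in\mathfrak{so}(V)$ the $V$-block of $\nabla X^*$ at $c(t_0)$. The map $\rho$ is $K$-equivariant and injective on $\fk$. Moreover $\rho(\fg)=\rho(\fk)$. This is clear if $\dim V=2$. If $\dim V=4$, then $\Delta S^3$ acts trivially on $\mathfrak{so}(4)/\rho(\fk)$, while $\fg$ has no trivial summand. Hence $\fm=\ker\rho$ is an invariant complement of $\fk$.

Put $\tau=t-t_0$ and use a parallel frame along $c$. For $X\in\fk$ the Jacobi field $X^*$ equals $\tau\rho(X)\dot c+O(\tau^3)$. For $X\in\fm$, its value and derivative at $t_0$ are orthogonal to $V$. With respect to $\fk\oplus\fm$ and the dual splitting we therefore have
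$$
P=\begin{pmatrix}\kappa^{-1}\tau^2\Id+O(\tau^4)&O(\tau^3)\\ O(\tau^3)&P_\fm\end{pmatrix},\quad
B=\begin{pmatrix}\kappa\tau^{-2}\Id+O(1)&O(\tau)\\ O(\tau)&P_\fm^{-1}+O(\tau^4)\end{pmatrix},
$$
with smooth remainders. At $t_0$, the form $P_\fm$ is the metric of $G/K$ and $P_\fm'=-2g(\mathrm{II},\dot c)$. All three claims follow.
\end{proof}

Next we recall the curvature of $dt^2+P_t$, see \cite{Pu} and \cite[Section 1]{GZ2}. For $\xi,\eta\in\fg$ put $X=B\xi$, $Y=B\eta$, $x=[X,\eta]$, $y=[\xi,Y]$ and
$$
\Delta(\xi,\eta)=B'(\xi,\xi)B'(\eta,\eta)-B'(\xi,\eta)^2 .
$$
In terms of $B$ the formulas read
\begin{align*}
R(X,Y,Y,X)&=\tfrac12\ml x+y,[X,Y]\mr-\tfrac34P([X,Y],[X,Y])+\tfrac14B(x-y,x-y)\\
&\qquad-B([X,\xi],[Y,\eta])-\tfrac14\Delta(\xi,\eta),\\
\pm2R(X,Y,Y,\dot c)&=B'\big(\tfrac32P[X,Y]+\tfrac12(x-y),\eta\big)-B'(\xi,[Y,\eta]),\\
R(\dot c,Y,Y,\dot c)&=\tfrac12B''(\eta,\eta)-\tfrac34P(B'\eta,B'\eta).
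\end{align*}
The overall sign in the second formula will not matter.

\begin{lem}
Let $g$ have nonnegative curvature, and let $\Psi=B-\diag(b_1\Id,b_2\Id)$ for some constants $b_i$. Then $\Psi''\ge0$ on $(0,L)$, and
\begin{equation}\label{radial}
\Psi'(\xi,\eta)^2\le \Psi''(\xi,\xi)\,B(\eta,\eta).
\end{equation}
If $[\xi,\eta]=0$, so that $x=[\Psi\xi,\eta]$ and $y=[\xi,\Psi\eta]$, then for all $s\in\R$
\begin{equation}\label{main}
W(\xi,\eta)-\tfrac14\Delta(\xi,\eta)+s\big(\Psi'(2x+y,\eta)-\Psi'(\xi,[\Psi\eta,\eta])\big)+\tfrac12s^2\,\Psi''(\eta,\eta)\ge0,
\end{equation}
where
$$
W(\xi,\eta)=\Psi(x,x)+\Psi(x,y)+\Psi(y,y)-\ml x+y,[\Psi\xi,\Psi\eta]\mr-\Psi([\Psi\xi,\xi],[\Psi\eta,\eta]).
$$
\end{lem}

\begin{proof}
The first two claims follow from the formula for $R(\dot c,Y,Y,\dot c)$ and Cauchy--Schwarz.

A Cheeger deformation \cite{Ch} preserves nonnegative curvature and adds to $B$ the inverse of an arbitrary biinvariant metric. We may thus replace $B$ by $r\Id+\Psi$ for any large $r$. Then
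$$
[X,Y]=r(x+y)+[\Psi\xi,\Psi\eta],\qquad P=r^{-1}\Id-r^{-2}\Psi+O(r^{-3}).
$$
The coefficient of $r$ in $R(X,Y,Y,X)$ is $-\ml x,y\mr-\ml[\Psi\xi,\xi],[\Psi\eta,\eta]\mr$. It vanishes since $\operatorname{ad}_\xi$ and $\operatorname{ad}_\eta$ are skew and commute. The constant term is $W-\frac14\Delta$, and $P[X,Y]\to x+y$. So the left hand side of \eqref{main} is the limit, as $r\to\infty$, of the unnormalized curvature of the pair $X\pm s\dot c,\ Y$.
\end{proof}

\section{Obstructions}

Assume from now on that $|p\pm q|>1$ and that $g$ has nonnegative curvature. Then $p,q\ne0$ and $|p|\neq|q|$. Choose a unit vector $n\perp z_1,z_2$, and oriented orthonormal bases $X_i$ and $Y_i$ of the two factors of $\fg$ with
$$
X_1\parallel(z_1,0),\qquad Y_1\parallel(0,z_2),\qquad X_3=(n,0),\qquad Y_3=(0,n).
$$
Let $\ft=\spam\{X_1,Y_1\}$, $\fn_1=\spam\{X_2,X_3\}$, $\fn_2=\spam\{Y_2,Y_3\}$ and $\fn=\fn_1\oplus\fn_2$. The circle $K_-$ has weights $0,2p,2q$ on $\ft,\fn_1,\fn_2$, and weight $2$ on the slice. By \lref{ends}(b), $B_0$ acts on $\fn_i$ as a scalar $b_i$, and we use these scalars to define $\Psi$.

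The weights $0,4p,4q,2(p\pm q)$ of $S^2\fn$ differ from $\pm2$. By equivariance, as in \cite{GWZ}, the second fundamental form of $G/K_-$ therefore vanishes on $\fn\times\fn$. That of $G/K_+$ is zero, since $(-1,-1)$ fixes this orbit pointwise and acts as $-\Id$ on its slice. Hence
\begin{equation}\label{bdry}
\Psi_0\,\fn=0,\qquad \Psi_0'(\fn,\fn)=0,\qquad \Psi_L'(\fa,\fa)=0.
\end{equation}
By convexity, $\Psi\ge0$ on $\fn$.

The element of $K_-$ with $\theta=\pi/2$ reverses the geodesic $c$. It acts as $\Id$ on $\ft\oplus\fn_1$ and as $-\Id$ on $\fn_2$. So the entries of $\Psi$ which pair these two subspaces are odd in $t$, and the others are even. We call a function \emph{flat} if it is $O(t^k)$ for all $k$ as $t\to0^+$.

\begin{lem}\label{flat}
\begin{itemize}
\item[(a)] $\Psi_L\,\fa=0$. If $\nu\in\fa\cap Z^\perp$ and $\Psi_0'(\nu,\nu)=0$, then $\Psi\nu=0$ on $[0,L]$.
\item[(b)] $\Psi X_3=\Psi Y_3$ on $[0,L)$, and this function is flat.
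\end{itemize}
\end{lem}

\begin{proof}
The convex function $\Psi(\nu,\nu)$ has derivative zero at $0$ and $L$, so it is constant. By \eqref{radial}, $\Psi\nu$ is constant too. This applies to $\nu=X_3-Y_3\in\fn$, where the constant is $0$ by \eqref{bdry}. Since $\Psi_L$ is equivariant on the irreducible $K_+$-module $\fa$, it vanishes there, and (a) follows.

Now the even function $\Psi(X_3,X_3)$ agrees on $[0,L)$ with the odd function $\Psi(X_3,Y_3)$, and hence is flat. By \eqref{radial} and $B=O(t^{-2})$, so is $\Psi X_3$.
\end{proof}

Since $\Psi(X_3,X_3)\to\infty$ as $t\to L$, this proves the Theorem for analytic metrics. For smooth metrics we first enlarge the kernel of $\Psi$. The next lemma takes work only when $|q|=1$, see part (b) of the final Remark.

\begin{lem}\label{order}
On $\fn\times\fn$ we have $\Psi=O(t^4)$.
\end{lem}

\begin{proof}
Put $f_1=\Psi(X_2,X_2)$, $f_2=\Psi(Y_2,Y_2)$ and $h=\Psi(X_2,Y_2)$. The $f_i$ are even and $\Psi\ge 0$ on $\fn$, so by \lref{flat}(b) it suffices to show that $f_i''(0)=0$. Suppose that $f_2''(0)>0$; the argument is symmetric in the two factors. We will use \eqref{main} with $s=0$, that is, $\Delta\le4W$.

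\smallskip

We first show that $f_1$ is flat. Otherwise, since $(h'')^2\le f_1''f_2''$, there is a $j\ge1$ with
$$
f_1'=a_1t^{2j-1}+\dots,\qquad f_2'=a_2t+\dots,\qquad h'=a_3t^j+\dots,
$$
where $a_1,a_2>0$ and $j^2a_3^2\le(2j-1)a_1a_2$. Let $(\alpha_1,\alpha_2)$ and $(\beta_1,\beta_2)$ be the $\ft$-components of $\Psi X_2$ and $\Psi Y_2$. Then $\alpha_i=O(t^{j-1})$ and $\beta_i=O(t)$ by \eqref{radial} and \eqref{bdry}. Up to flat terms, all brackets in $W(X_2,Y_2)$ lie in $\spam\{X_3,Y_3\}$, and $x+y=\alpha_2Y_3-\beta_1X_3$. Thus, up to flat terms,
$$
W(X_2,Y_2)=h(\alpha_1\beta_1+\alpha_2\beta_2)-f_1\beta_1^2-f_2\alpha_2^2\le O(t^{2j+1}).
$$
As $\Delta(X_2,Y_2)=(a_1a_2-a_3^2)t^{2j}+\dots$, we get $a_1a_2\le a_3^2$. Hence $a_3\neq0$ and $j^2\le 2j-1$, so $j=1$. But then $h''(0)\ne0$, whereas $h$ is odd.

\smallskip

So $f=f_1+\Psi(X_3,X_3)$ is flat. It tends to infinity at $L$, and we fix $T<L$ with $f'(T)>0$. Write $\lesssim$ for inequalities which hold on $(0,T]$ up to a constant factor, and put
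$$
I(t)=\int_0^t\frac{\sqrt{f''(s)}}{s}\,ds,\qquad w=\sqrt{f+t^2I^2}.
$$
Let $\xi\in\{X_2,X_3\}$. Then $|\Psi\xi|\lesssim I$ by \eqref{radial}, and $|\Psi'(\xi,Y_2)|\le\int_0^t\sqrt{f''f_2''}\lesssim tI$. Give the basis vectors in $\ft,\fn_1,\fn_2$ the sizes $1/t,\,w,\,t$. Since $\Psi\ge0$ on $\fn$, every entry of $\Psi$ is $\lesssim$ the product of the sizes of its two indices.

Now $W(\xi,Y_2)$ is a sum of products of three such entries. In each product at least two of the six indices lie in $\fn_1$, and at least two in $\fn_2$. Indeed, each term of $W$ contains $\xi$ twice and $Y_2$ twice, and a nonzero structure constant has one index in $\ft$ and two in the same $\fn_i$. So each of these four vectors passes an index of its own type through the brackets to an entry of $\Psi$. The two remaining indices have size $\lesssim1/t$, and hence $W(\xi,Y_2)\lesssim w^2$. Adding the inequalities $\Delta\le 4W$ for both choices of $\xi$, and using $t\lesssim f_2'$, we obtain
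\begin{equation}\label{growth}
tf'\lesssim f+t^2I^2.
\end{equation}

This contradicts flatness. For $k>1$, choose $t\in(0,T]$ where $f'(t)/t^{2k}$ is maximal. Then $f'(t)>0$ and $f'(s)\le f'(t)(s/t)^{2k}$ for $s\le t$. Hence $f(t)\le tf'(t)/(2k+1)$, and Cauchy--Schwarz followed by an integration by parts gives
$$
I(t)^2\le\int_0^tf''s^{-k}\,ds\int_0^ts^{k-2}\,ds\le\frac{2f'(t)}{t^k}\cdot\frac{t^{k-1}}{k-1}.
$$
Thus $f+t^2I^2\le 3tf'/(k-1)$ at this point, which violates \eqref{growth} for large $k$.
\end{proof}

By \lref{order} and \eqref{radial} we have $\Psi_0'(\fn,Z^\perp)=0$. Since $\Psi$ is even on $\ft\times\ft$, it follows that $\Psi_0'(Z^\perp,Z^\perp)=0$. Let $e$ be the unit vector in the direction of $z_1-z_2\ne0$. Convexity and \lref{flat}(a) now give
\begin{equation}\label{kernel}
\Psi'\ge0\ \text{ on } Z^\perp,\qquad \Psi\,\fu=0,\ \text{ where }\ \fu=\fa\cap Z^\perp=\{(u,-u)\mid u\perp e\}.
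\end{equation}
Put $\omega=(e,-e)$, so that $\ml\omega,Z\mr\neq0$. For $u,v\in e^\perp$ write $\hat u=(u,0)$ and define
$$
F=\Psi(\omega,\omega),\qquad d(u)=\Psi(\omega,\hat u),\qquad C(u,v)=\Psi(\hat u,\hat v).
$$
With $\tau=L-t$, \lref{ends}, \eqref{bdry} and \lref{flat}(a) imply
\begin{equation}\label{atL}
F=O(\tau^2),\qquad \Psi\omega=O(\tau),\qquad C=\tfrac\kappa2\,\tau^{-2}\Id+O(1).
\end{equation}
In particular the convex function $F$ is nonnegative and nonincreasing. Let $t_0\in[0,L)$ be the smallest number such that $C$ is positive definite on $(t_0,L)$.

\begin{lem}\label{scalar}
On $(t_0,L)$ we have $d=0$, and $C$ is a multiple of $\Id$ wherever $F>0$.
\end{lem}

\begin{proof}
Fix $u\perp e$, and put $\nu=(u,-u)$ and $a(t)=[\Psi_t\hat u,\nu]$. Given $\chi\in\fg$, apply \eqref{main} with $s=1$, with $\eta=\nu+\varepsilon\chi$, and with $\xi$ equal to $\varepsilon$ times the component of $\eta$ in the first factor. Since $\Psi\nu=0$, we have $x=\varepsilon a+O(\varepsilon^2)$ and $y=O(\varepsilon^2)$. The terms of lowest order, $\varepsilon^2$, give
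$$
\Psi(a,a)+2\Psi'(a,\chi)+\Psi(a',\chi)+\tfrac12\Psi''(\chi,\chi)\ge0 .
$$
In other words, \emph{$\Psi(\chi,\chi)$ is convex for every curve $\chi(t)$ with $\chi'\equiv a$ modulo $\fu$.}

We choose such a curve for which this function vanishes at both ends. Since $\Psi\hat u\perp\fu$, it has the form $(Cu+d_1e,Cu+d_2e)$, with $d_1-d_2=d(u)$. Hence
$$
a\equiv\ml Cu\times u,e\mr\,\omega+d(u)\,(e\times u,0)\mod\fu .
$$
The space $(\fa+\fn)^\perp=\fk_+\cap\ft$ is $0$ or $\R(e,e)$, so $\hat v\in\fa+\fn$ for all $v\perp e$. Write $(e\times u,0)\equiv\lambda\omega+\mu$ with $\lambda\in\R$ and $\mu\in\fn$. Then $a\equiv\gamma\omega+d(u)\mu$, where $\gamma=\ml Cu\times u,e\mr+\lambda d(u)$. As $[\nu,Z]\in\fn$, we have
$$
\gamma\,\ml\omega,Z\mr=\ml a,Z\mr=\Psi(\hat u,[\nu,Z])=O(t).
$$
We can therefore define
$$
\chi=\Gamma\omega+D\mu,\qquad \Gamma=\int_0^t\gamma,\qquad D=\int_L^td(u).
$$
Near $0$ we have $\Gamma=O(t^2)$ and $D=O(1/t)$. Together with $\Psi=O(t^{-2})$, $\Psi\fn=O(t)$ and \lref{order}, this gives $\Psi(\chi,\chi)=O(t^2)$ and $\Psi(\chi,\fn)=O(t^3)$. Near $L$, \eqref{atL} gives $\Gamma=O(1)$ and $D=O(\tau^2)$, so $\Psi(\chi,\chi)$ and $\Psi(\chi,\omega)$ are $O(\tau^2)$.

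Being convex, $\Psi(\chi,\chi)$ thus vanishes identically. For a constant vector $\zeta$, the function
$$
\Psi(\chi+s\zeta,\chi+s\zeta)=2s\Psi(\chi,\zeta)+s^2\Psi(\zeta,\zeta)
$$
is convex in $t$ for every $s$, so $\Psi(\chi,\zeta)$ is affine in $t$. By the above estimates it vanishes for all $\zeta\in\fa+\fn$.

At a given $t>t_0$, choose $v\ne0$ in $e^\perp$ with $d(v)=0$. Then $0=\Psi(\chi,\hat v)=D\cdot C(e\times u,v)$ for all $u$. Both factors are linear in $u$, and the second is not identically zero. Hence $D=0$ on $(t_0,L)$ for all $u$, and so $d=0$ there. Finally $0=\Psi(\chi,\omega)=\Gamma F$. Where $F>0$ we get $\gamma=0$, which says that every $u$ is an eigenvector of $C$.
\end{proof}

We are now ready to prove the Theorem. At a time $t>t_0$, let $e,u_2,u_3$ be an oriented orthonormal basis with $Cu_i=c_iu_i$, and take $\xi=(u_2,0)$, $\eta=(0,u_3)$. Since $d=0$, both components of $\Psi\hat u_i$ are equal to $c_iu_i+\delta_ie$ for some $\delta_i$. Hence $x=(0,c_2e-\delta_2u_2)$ and $y=(c_3e-\delta_3u_3,0)$. Both components of $[\Psi\xi,\Psi\eta]$ are $c_2c_3e-c_3\delta_2u_2-c_2\delta_3u_3$, and the last term of $W$ is a multiple of $C(u_2,u_3)=0$. If $E$ is the matrix of $\Psi$ on the vectors $(e,0),(0,e)$, the inequality $\Delta\le4W$ becomes
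\begin{equation}\label{det}
\tfrac14\det C'\le E_{11}c_3^2+E_{12}c_2c_3+E_{22}c_2^2-c_2c_3(c_2+c_3),
\end{equation}
where we dropped the term $-(c_2+2c_3)\delta_2^2-(2c_2+c_3)\delta_3^2\le0$ on the right.

\smallskip

Suppose first that $F>0$ just to the right of $t_0$. There $C=\sigma\Id$ with $\sigma=\Psi(X_3,X_3)>0$, since $n\perp e$. As $E=O(t^{-2})$, \eqref{det} gives $\sigma'\le k\sigma/t$ for some constant $k$, so $\sigma/t^k$ is nonincreasing. But it tends to $0$ as $t\to t_0$: if $t_0>0$ then $C_{t_0}$ is singular, and if $t_0=0$ then $\sigma$ is flat. This is a contradiction.

\smallskip

Otherwise $F=0$ on $(t_0,L)$. Then $t_0>0$, since $F\to\infty$ at $0$. By \eqref{radial} and \eqref{atL}, $\Psi\omega=0$ on $[t_0,L)$. So there $\Psi\fa=0$, and $\Psi$ is the pullback of a form $S$ on $\R^3$ under $(v_1,v_2)\mapsto v_1+v_2$. Since $Z^\perp+\fa=\fg$, \eqref{kernel} gives $S'\ge0$. The computation leading to \eqref{det} now applies with any unit vector in place of $e$. If $e_1,e_2,e_3$ is an orthonormal eigenbasis of $S$, with eigenvalues $s_i$, it yields
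$$
0\le\tfrac14\det\big(S'|_{e_1^\perp}\big)\le s_1(s_2^2+s_2s_3+s_3^2)-s_2s_3(s_2+s_3).
$$
The cyclic sum of these inequalities is $\sigma_2(S')\le12\det S$, where $\sigma_2$ denotes the sum of the principal $2\times2$ minors.

The form $S$ is positive definite near $L$ but not at $t_0$. Let $t_1\ge t_0$ be the last time at which it is singular. Taking $s_1=0$ above shows that $s_2s_3=0$ at $t_1$, so $S_{t_1}$ vanishes on a plane. Let $A$ be the restriction of $S$ to this plane. For $t>t_1$, convexity gives $0<A\le(t-t_1)A'$, and therefore
$$
\frac{\det A}{(t-t_1)^2}\le\det A'\le\sigma_2(S')\le12\det S\le12\,\|S\|\det A .
$$
This is impossible for $t$ close to $t_1$, and the Theorem is proved. \qed

\begin{rem*}
(a) We explain the gap in \cite{VZ2}, in the notation of its arXiv version. The function $f_2-2h_2+g_2$ is constant on $[0,2L]$, with $f_2,g_2$ even and $h_2$ odd, and it is deduced that $h_2=0$. This needs constancy on both sides of $t=0$. From one side it follows only that $h_2$ is flat.

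Moreover, that argument uses only the curvature of planes containing $\dot c$, and these can all be nonnegative on $E_{p,q}$. Take $L$ large, and let $\pi_\pm$ be the orthogonal projections onto $\fk_\pm$. On the two halves of $[0,L]$ put $P=\Id+(\varphi_\pm^2-1)\pi_\pm$. Here $\varphi_\pm$ is a concave function of the distance to $G/K_\pm$, equal to $1$ near $L/2$, and linear near $0$ with the slope that makes the normal disc Euclidean there. These are connection metrics on the two disc bundles, and they fit together to a smooth invariant metric with
$$
R(\dot c,Y,Y,\dot c)=-\varphi_\pm\varphi_\pm''\,|\pi_\pm Y|^2\ge0.
$$
For this metric $f_2-2h_2+g_2$ is constant on $[0,2L]$, but $h_2\neq0$ near $L$.

(b) For $|q|\ge3$, \lref{order} follows from weights alone. No weight of $S^2(Z^\perp)$ is then $\pm2$, so $G/K_-$ is totally geodesic and $\Psi_0''(\xi,\xi)=2b_i^2R(\dot c,\xi^*,\xi^*,\dot c)$ for $\xi\in\fn_i$. As $4p,4q\ne\pm4$, invariance under $K_-$ makes this a multiple of $|\xi|^2$, and the multiple is zero by \lref{flat}(b).
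\end{rem*}

\end{document}
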